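\documentclass[pra,aps,amssymb,amsmath,12pt]{revtex4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}

\begin{document}
\title{Sharp Conditions for Globally Smooth Semi-Classical Solutions of Nonlinear Quantum Oscillations Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which potential wells admit, for every choice of the mass matrix, a globally smooth `fundamental solution' to the inverted-potential-zero-energy Hamilton-Jacobi equation. Moncrief, Marini and Maitra constructed such a solution for convex, coercive potentials. We prove that, for a confining well in two or more dimensions, the necessary and sufficient condition is convexity of the sublevel sets of the potential. More precisely, smoothness holds for all masses exactly up to the level at which these sets cease to be convex. Necessity is proved by combining a limit of light masses with a topological obstruction. For wells with a single critical point the same condition characterizes the log-concavity of the exact ground states in the semi-classical limit.

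For equal masses we obtain smoothness beyond this class, under an inequality of Hardy type that contains convexity as a special case. As an application we find the exact range of couplings, in every dimension, for quartic oscillators with cubic symmetry. For the anharmonicity $x^4+y^4+kx^2y^2$ and equal frequencies this range is $-1/4\le k\le 50/7$, whereas convexity requires $0\le k\le 6$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In this article we study the range of validity of the modified semi-classical method of Moncrief, Marini and Maitra \cite{MMM}. Their main theorem provides, for convex and coercive potentials, a globally smooth solution to a certain Hamilton-Jacobi equation, on which all of their quantum corrections are then built. In a later survey they point out that these hypotheses were only shown to be sufficient and that weaker ones might serve (Sect.~II of Ref.~\cite{Program}). Our aim is to find conditions that are also necessary.

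We consider Schr\"odinger operators on $\R^n$ of the form
\begin{equation}\label{eq:H}
\hat H=-\frac{\hbar^2}{2}\,\nabla\cdot M^{-1}\nabla+V(x),
\end{equation}
where the \textit{mass matrix} $M$ is constant, symmetric and positive definite. The potential will always be a \textit{well}, by which we mean a smooth function such that
\begin{equation}\label{eq:well}
V(0)=0,\qquad D^2V(0)>0,\qquad \inf_{|x|\ge r}V(x)>0\quad\forall\; r>0 .
\end{equation}
A well is \textit{confining} if $V(x)\to\infty$ as $|x|\to\infty$. We write
\begin{equation}
K_a:=\{V\le a\},\qquad U_c:=\{V<c\},
\end{equation}
and call $V$ \textit{quasiconvex} if every $K_a$ is convex. In Ref.~\cite{MMM} the matrix $M$ is a multiple of the identity $\id$, and $V$ is a convex well bounded below by a positive multiple of $|x|^2$.

The ground state ansatz
\begin{equation}\label{eq:ansatz}
\psi_\hbar=N_\hbar\, e^{-S_\hbar/\hbar},\qquad S_\hbar\simeq S_{(0)}+\hbar S_{(1)}+\frac{\hbar^2}{2!}S_{(2)}+\dots
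\end{equation}
leads at lowest order to the inverted-potential-zero-energy Hamilton-Jacobi equation
\begin{equation}\label{eq:HJ}
\tfrac12\,\nabla S_{(0)}\cdot M^{-1}\nabla S_{(0)}=V .
\end{equation}
Its \textit{fundamental solution} is the least action
\begin{equation}\label{eq:S}
S_M(x):=\inf_\gamma\,\mathcal I_M[\gamma],\qquad
\mathcal I_M[\gamma]:=\int_{-\infty}^0\Big(\tfrac12\,\dot\gamma\cdot M\dot\gamma+V(\gamma)\Big)\,dt ,
\end{equation}
the infimum being taken over $\gamma\in H^1((-\infty,0],\R^n)$ with $\gamma(0)=x$. As we recall in Sect.~\ref{sec:prelim}, any global $C^1$ solution of (\ref{eq:HJ}) that is bounded below equals $S_M$ up to a constant. Everything therefore depends on the smoothness of this one function. We call a point $x$ \textit{singular} for $M$ if (\ref{eq:S}) has more than one minimizer. The function $S_M$ is not differentiable at such a point.

Our principal result is the following.

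\begin{theorem}\label{thm:main}
Let $V$ be a confining well on $\R^n$, $n\ge2$, and let $0<c\le\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $K_a$ is convex for every $a<c$;
\item[(ii)] for every mass matrix $M$, the function $S_M$ is $C^\infty$ on $U_c$;
\item[(iii)] for every mass matrix $M$, no point of $U_c$ is singular.
\end{enumerate}
In particular, Eq.~(\ref{eq:HJ}) has a globally smooth fundamental solution for every $M$ if and only if $V$ is quasiconvex. If the origin is the only critical point of $V$, then every point $x$ lying in the convex hull of $\{V<V(x)\}$ is singular for some $M$.
\end{theorem}

The substitution $x\mapsto M^{1/2}x$ trades the mass matrix for a linear change of variables in the potential. Thus, among all hypotheses on a confining well that are invariant under linear changes of variables, as those of Ref.~\cite{MMM} are, quasiconvexity is the weakest one that yields the conclusion of that paper. The implication (i)$\Rightarrow$(ii) holds for every well in every dimension, bounded wells included. The converse can fail without confinement, as we show in the Appendix. It also fails for $n=1$, where $S_M$ is always smooth.

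If the masses are held fixed, Theorem~\ref{thm:main} leaves room for potentials that are not even quasiconvex. Our second result supplies a class of these.

\begin{theorem}\label{thm:hardy}
Let $M=\id$.
\begin{enumerate}
\item[(a)] The fundamental solution is smooth on $\R^n$ for every well that satisfies, with some constant $\alpha\ge0$,
\begin{equation}\label{eq:Halpha}
|x|^2D^2V\ \ge\ -\alpha\,\big(x\cdot\nabla V-2(1+\alpha)V\big)\,\id .
\end{equation}
\item[(b)] Let $V=\frac12\sum_i\omega_i^2x_i^2+A(x)$, where $A\ge0$ is a homogeneous polynomial of degree $d\ge4$ and $0<\max_i\omega_i\le\frac{d+6}{d-2}\min_i\omega_i$. The fundamental solution is smooth on $\R^n$ if, everywhere,
\begin{equation}\label{eq:HA}
|x|^2D^2A\ \ge\ -\frac{(d-2)^2}{8}\,A\,\id .
\end{equation}
\item[(c)] Conversely, let $V$ have the form given in (b), with arbitrary positive frequencies. If the fundamental solution is smooth on $\R^n$, then (\ref{eq:HA}) holds at every $x$ for which $A(x)>0$ and both $\nabla A(x)$ and $(\omega_1^2x_1,\dots,\omega_n^2x_n)$ are parallel to $x$.
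\end{enumerate}
\end{theorem}

For $\alpha=0$ inequality (\ref{eq:Halpha}) is the convexity condition of Ref.~\cite{MMM}.

We prove the sufficiency statements of both theorems in Sect.~\ref{sec:smooth} and the necessity statements in Sect.~\ref{sec:break}. In Sect.~\ref{sec:transport} we turn to the quantum corrections and to the exact ground state, whose semi-classical log-concavity we characterize. In Sect.~\ref{sec:examples} we solve two families of models completely. The first of them shows that, for $d=4$, the constant in (\ref{eq:HA}) cannot be improved. A comparison with earlier work is more easily made once the proofs are available, and is left to the concluding section.

\section{Oscillator Systems with General Mass Matrices}
\label{sec:prelim}

The material in this section is essentially standard \cite{MMM,DS,CS}. Whenever a single mass matrix is under discussion we use the substitution above to arrange that $M=\id$, and drop the subscript. This preserves (\ref{eq:well}), confinement and the convexity of sublevel sets.

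\subsection{Variational Preliminaries}
\label{subsec:var}

Put $\rho:=\sqrt{2V}$ and $\rho_1:=\inf_{|x|\ge1}\rho>0$. The Agmon length of a curve is
\begin{equation}
\ell_M(\gamma):=\int\rho(\gamma)\,(\dot\gamma\cdot M\dot\gamma)^{1/2}\,dt ,
\end{equation}
and $\ell(\gamma)\le\mathcal I[\gamma]$. A curve in $H^1$ tends to the origin as $t\to-\infty$, so that $\sup|\gamma|\le1+\mathcal I[\gamma]/\rho_1$. On bounded sets $V$ dominates a positive multiple of $|x|^2$. Minimizing sequences are therefore bounded in $H^1$, and weak compactness and Fatou's lemma produce a minimizer. The test curve $e^tx$ shows that minimizers with bounded endpoints are uniformly bounded.

Every minimizer is a smooth solution of $\ddot\gamma=\nabla V(\gamma)$. Its energy $\frac12|\dot\gamma|^2-V(\gamma)$ is constant and integrable, hence zero. Consequently $|\dot\gamma|=\rho(\gamma)$ and $\ell(\gamma)=S(x)$.

Let $\gamma$ be a minimizer ending at $x$ and put $p=\dot\gamma(0)$. Using $\gamma(t)+\max(1+t,0)\,h$ as a competitor and integrating by parts, we find that
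\begin{equation}\label{eq:upper}
S(x+h)\le S(x)+p\cdot h+C|h|^2\qquad(|h|\le1),
\end{equation}
where $C$ is uniform for $x$ in bounded sets. If $S$ is differentiable at $x$, then (\ref{eq:upper}) forces $p=\nabla S(x)$. In that case (\ref{eq:HJ}) holds at $x$ and the minimizer is unique. This proves the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:main}.

Since $|p|=\rho(x)$, inequality (\ref{eq:upper}) also shows that $S$ is locally Lipschitz and that its increment along any path is at most the Agmon length of the path. Equality holds along a whole minimizer, and hence along each of its arcs. Thus $S$ is the Agmon distance from the origin, each arc of a minimizer is a shortest path between its ends, and
\begin{equation}\label{eq:dS}
\frac{d}{dt}S(\gamma(t))=2V(\gamma(t)).
\end{equation}

We shall need the following continuity property:
\begin{quote}
\textit{On the set of pairs $(x,M)$ such that $x$ is not singular for $M$, the final velocity $\dot\gamma(0)$ of the minimizer is continuous.}
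\end{quote}
Indeed $S_M(x)$ is jointly continuous, because nearby mass matrices give actions whose ratio is close to one. If $(x_j,M_j)\to(x,M)$, the corresponding minimizers are bounded in $H^1$ and, by their differential equation, in $C^2$. Every subsequence thus has a further subsequence that converges in $C^1_{\rm loc}$, and by lower semicontinuity its limit is the minimizer for $(x,M)$.

Finally, let $u$ be a global $C^1$ solution of (\ref{eq:HJ}) that is bounded below. Since $|\nabla u|=\rho$ we have $u-u(0)\le S$. Follow an integral curve of $\nabla u$ backwards from $x$. Its action and its Agmon length both equal the decrease of $u$, and so remain bounded. The curve is therefore bounded, exists for all $t\le0$ and belongs to $H^1$. Its action is $u(x)-u(0)$, whence $u-u(0)=S$.

\subsection{Phase Space Preliminaries}
\label{subsec:phase}

Let $\Phi^t$ be the local flow of $\dot x=p$, $\dot p=\nabla V(x)$. The origin of phase space is a hyperbolic equilibrium. Its unstable manifold $W$ consists of the orbits that tend to it as $t\to-\infty$. These have zero energy and include all the minimizers.

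Put $\Omega:=(D^2V(0))^{1/2}$. By the stable manifold theorem \cite{AM} there are a $\delta>0$ and a smooth graph
\begin{equation}\label{eq:Wloc}
W_{\rm loc}\subset W:\qquad p=\Omega x+O(|x|^2),\quad |x|<2\delta ,
\end{equation}
that contains every point of $W$ whose backward orbit stays in $|x|\le\delta$. The set $W$ is swept out by $W_{\rm loc}$ under the flow and is a connected, injectively immersed $n$-manifold. Its points, and its tangent vectors under the linearized flow, decay exponentially as $t\to-\infty$.

\begin{proposition}\label{prop:reg}
If $S$ is convex on an open convex set, it is smooth there.
\end{proposition}

To prove this, note first that a convex function satisfying (\ref{eq:upper}) is differentiable. Let $p,p'$ be its gradients at nearby points $x,x'$ and let $|h|=|x'-x|$. Convexity and (\ref{eq:upper}) give
\[
S(x)+p\cdot(x'-x)+p'\cdot h\le S(x'+h)\le S(x)+p\cdot(x'-x+h)+4C|h|^2 ,
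\]
so that $|p'-p|\le4C|x'-x|$.

Now let $N$ be a small open ball in the given set. Choose $s_0>0$ such that $S\le s_0$ implies $|x|\le\delta$. Since $V$ has a positive lower bound on $\{S\ge s_0\}$, Eq.~(\ref{eq:dS}) provides a $T$ such that every minimizer ending in $N$ lies in $\{S\le s_0\}$ for $t\le-T$. Hence $x\mapsto\Phi^{-T}(x,\nabla S(x))$ is a continuous injection of $N$ into $W_{\rm loc}$. By invariance of domain its image is open. The graph of $\nabla S$ over $N$ is therefore a smooth $n$-dimensional submanifold. Being a Lipschitz graph, it has no vertical tangent vector, and the inverse function theorem shows that $\nabla S$ is smooth. This completes the proof.

If $S$ is smooth on all of $\R^n$, then the graph of $\nabla S$ is contained in $W$, agrees with $W_{\rm loc}$ near the origin and is invariant under $\Phi^t$. It is then the whole of $W$. Along gradient lines the Hessian $B:=D^2S$ satisfies
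\begin{equation}\label{eq:ric}
Bp=\nabla V,\qquad \dot B+B^2=D^2V ,
\end{equation}
as one sees by differentiating (\ref{eq:HJ}).

\section{Smoothness of the Fundamental Solution}
\label{sec:smooth}

\subsection{Potentials with Convex Sublevel Sets}
\label{subsec:qc}

Let $V$ be any well satisfying condition (i) of Theorem~\ref{thm:main}. The action functional need not be convex, but convexity reappears when curves are parametrized by the levels of $V$. Fix $0<a<c$ and a positive integer $N$. Put $\eta=\sqrt{2a}/N$ and $C_j=\{\rho\le j\eta\}$, so that $\{0\}=C_0\subset\dots\subset C_N=K_a$ are closed convex sets. For $x\in K_a$ define
\begin{equation}
F_N(x):=\inf\Big\{\sum_{j=1}^Nj\eta\,|y_j-y_{j-1}|\ :\ y_j\in C_j,\ y_N=x\Big\}.
\end{equation}
The function being minimized and the constraints are jointly convex in $(y_0,\dots,y_N)$, so $F_N$ is convex. The segment $[y_{j-1},y_j]$ lies in $C_j$, and hence $S\le F_N$.

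For the opposite bound take a minimizer $\gamma$ ending at $x$, and set $\gamma(-\infty)=0$. It has finite Euclidean length because it decays exponentially. Let $t_j\in[-\infty,0]$ be the last time at which it lies in $C_j$, and take $y_j=\gamma(t_j)$. On $(t_{j-1},t_j)$ we have $\rho(\gamma)>(j-1)\eta$, and therefore
\begin{equation}
F_N(x)\le S(x)+\eta\int_{-\infty}^0|\dot\gamma|\,dt .
\end{equation}
Thus $F_N\to S$ pointwise on $K_a$. It follows that $S$ is convex on $U_c$ and, by Proposition~\ref{prop:reg}, smooth there. This proves (i)$\Rightarrow$(ii).

For use in Sect.~\ref{sec:transport} we show that
\begin{equation}\label{eq:strict}
D^2S>0\ \text{ on }\R^n\quad\text{if $V$ is quasiconvex and $\nabla V\ne0$ away from the origin.}
\end{equation}
At the origin $B=\Omega>0$. Elsewhere $B\ge0$ and $Bp=\nabla V\neq0$, so that $p\cdot\nabla V>0$. Suppose that $B(x)\xi=0$ with $\xi\ne0$. Then $\xi\cdot\nabla V(x)=0$, and $\xi$ is not parallel to $p$. Along the minimizer ending at $x$ solve $\dot h=Bh$, $h(0)=\xi$, and put
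\[
w:=h-\frac{h\cdot\nabla V}{p\cdot\nabla V}\,p .
\]
Since $\dot p=Bp$, the vectors $h$ and $p$ remain independent, and $w$ never vanishes. Moreover $\dot w-Bw$ is a multiple of $p$, and $p\cdot Bw=w\cdot\nabla V=0$. Equation (\ref{eq:ric}) now gives
\[
\frac{d}{dt}(w\cdot Bw)=w\cdot D^2V\,w+|Bw|^2\ge0,
\]
the first term being nonnegative because $w$ is tangent to the boundary of a convex sublevel set. But $w\cdot Bw$ is positive for large negative $t$ and vanishes at $t=0$. This contradiction proves (\ref{eq:strict}).

\subsection{Potentials Satisfying an Inequality of Hardy Type}
\label{subsec:hardy}

We now take $M=\id$ and allow the sublevel sets to be nonconvex. Parts (a) and (b) of Theorem~\ref{thm:hardy} will follow from a comparison principle.

\begin{proposition}\label{prop:ric}
Let $V$ be a well with $x\cdot\nabla V\ge0$. Suppose that for every nonconstant orbit $(x(t),p(t))$, $t\le0$, in $W$ there is a bounded, real $C^1$ function $\beta$ such that
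\begin{equation}\label{eq:beta}
D^2V(x(t))\ge(\dot\beta+\beta^2)\,\id .
\end{equation}
Then $S$ is smooth on $\R^n$.
\end{proposition}

We prove this by showing that the projection $\pi:W\to\R^n$ is a diffeomorphism. At the equilibrium it is a local diffeomorphism by (\ref{eq:Wloc}). A tangent vector at any other point of $W$ is the value $(h(0),\dot h(0))$ of a solution of $\ddot h=D^2V\,h$ that decays, with its derivative, as $t\to-\infty$. By (\ref{eq:beta}),
\begin{equation}
\frac{d}{dt}\big(h\cdot\dot h-\beta|h|^2\big)=|\dot h-\beta h|^2+h\cdot D^2V\,h-(\dot\beta+\beta^2)|h|^2\ge|\dot h-\beta h|^2 .
\end{equation}
If $h(0)=0$, integration over $(-\infty,0]$ gives $\dot h=\beta h$, and hence $\dot h(0)=0$. Thus $\pi$ is a local diffeomorphism everywhere.

Next put $r=|x(t)|$. On $W$ we have
\[
\frac{d^2}{dt^2}\,r^2=4V+2x\cdot\nabla V\ge4V ,
\]
so that $r$ is nondecreasing. Let $c_0=\inf_{|x|\ge\delta}V$ and, given $R>0$, let $T=R/\sqrt{2c_0}$. If $r(-T)\ge\delta$ then $r(0)^2\ge\delta^2+2c_0T^2>R^2$. Hence, for any sequence $\zeta_j\in W$ with $|\pi\zeta_j|\le R$, the points $\Phi^{-T}\zeta_j$ lie in the compact part of $W_{\rm loc}$ over $|x|\le\delta$. A subsequence of them converges to some $\zeta$. The intervening orbit segments stay in a fixed compact subset of phase space, so $\Phi^T\zeta$ is defined and is the limit in $W$ of the corresponding $\zeta_j$. Thus $\pi$ is proper.

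A proper local diffeomorphism from a connected manifold to $\R^n$ is a covering map, and therefore a diffeomorphism. So $W$ is the graph of a smooth map $p(x)$. Applying (\ref{eq:upper}) at $x$ and at $x+h$ gives $\nabla S=p$, which proves the proposition.

To construct $\beta$ we use the quantity $v:=\dot r/r=x\cdot p/r^2$. It is bounded for $t\le0$ and satisfies
\begin{equation}\label{eq:v}
v^2\le\frac{2V}{r^2},\qquad \dot v=\frac{2V+x\cdot\nabla V}{r^2}-2v^2 .
\end{equation}

Assume first that (\ref{eq:Halpha}) holds. Its radial component gives $\partial_r(r^\alpha\partial_rV)\ge0$, so that $x\cdot\nabla V\ge0$. For $\beta=-\alpha v$ we obtain from (\ref{eq:v})
\[
\dot\beta+\beta^2=-\alpha\,\frac{2V+x\cdot\nabla V}{r^2}+(2\alpha+\alpha^2)v^2\le-\frac{\alpha}{r^2}\big(x\cdot\nabla V-2(1+\alpha)V\big).
\]
Hence (\ref{eq:beta}) holds, and part (a) of Theorem~\ref{thm:hardy} follows.

In the setting of part (b) it is clear that $x\cdot\nabla V\ge0$. Let $\omega_-$ and $\omega_+$ be the least and greatest frequencies, and put
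\[
\alpha=\frac{d-2}{4},\qquad E=\frac{2A}{r^2},\qquad\bar\omega=\frac{\omega_++\omega_-}{2},\qquad\sigma=\frac{\omega_+-\omega_-}{2}.
\]
The restriction on the frequencies says that $\alpha\sigma\le\omega_-$. Since $x\cdot\nabla V=2V+(d-2)A$, Eq.~(\ref{eq:v}) gives
\begin{equation}
\dot v=2\Big(\frac{2V}{r^2}-v^2\Big)+2\alpha E\ge2\alpha E,\qquad v^2\le\omega_+^2+E .
\end{equation}
In particular $v$ is nondecreasing. By (\ref{eq:Wloc}) its limit as $t\to-\infty$ is at least $\omega_-$, so $v\ge\omega_-$ throughout. Therefore
\[
(v-\bar\omega)^2-\sigma^2=(v-\omega_+)(v-\omega_-)\le\max(v^2-\omega_+^2,\,0)\le E .
\]
With $\beta=\alpha(\bar\omega-v)$ we conclude that
\[
\dot\beta+\beta^2\le-2\alpha^2E+\alpha^2(\sigma^2+E)\le\omega_-^2-\alpha^2E .
\]
On the other hand (\ref{eq:HA}) implies $D^2V\ge(\omega_-^2-\alpha^2E)\,\id$. Proposition~\ref{prop:ric} applies, and part (b) is proved.

\section{Breakdown of Smoothness}
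\label{sec:break}

Throughout this section $V$ is a confining well and $n\ge2$. The idea behind the implication (iii)$\Rightarrow$(i) is the following. If the directions in a subspace $L$ are made very light, a minimizer reaches $x$ by a rapid final ascent from the lowest part of $V$ on $x+L$. In the absence of singular points the direction of this ascent must vary continuously with $x$ and $L$. A nonconvex sublevel set makes that impossible.

\subsection{The Limit of Light Masses}

For a linear subspace $L$ with orthogonal projection $\Pi$, and for $0<\epsilon\le1$, set
\begin{equation}
M_{L,\epsilon}:=\epsilon^2\,\Pi+\Pi^\perp,\qquad\Pi^\perp:=\id-\Pi .
\end{equation}
We first show that the minimizers for $M_{L,\epsilon}$ with endpoints in a ball $|x|\le R_0$ are bounded uniformly in $L$ and $\epsilon$.

Write $\gamma=z+y$ with $z=\Pi\gamma$. Since $\int\rho\,|\dot y|\,dt\le S_{M_{L,\epsilon}}(x)\le S_{\id}(x)$, we have $|y|\le Y$ with $Y$ depending only on $V$ and $R_0$. Let $R$ be the maximum of $\rho$ on the ball of radius $Y$. Choose $Z>R_0$ such that $\rho\ge2R$ outside the ball of radius $Z$, and let $R'$ be the maximum of $\rho$ on the ball of radius $Y+Z$.

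Suppose that $|z|$ reaches the value $Z+D$, with $D>0$, and consider the surrounding maximal arc on which $|z|>Z$. Its ends $z_1+y_1$ and $z_2+y_2$ have $|z_1|=|z_2|=Z$. Because $(\epsilon^2|\dot z|^2+|\dot y|^2)^{1/2}\ge\frac12(\epsilon|\dot z|+|\dot y|)$, the Agmon length of this arc is at least
\[
2\epsilon RD+R\,|y_2-y_1| .
\]
The broken line through $z_1+y_1$, $y_1$, $y_2$, $z_2+y_2$ has Agmon length at most
\[
2\epsilon R'Z+R\,|y_2-y_1| .
\]
Since the arc is a shortest path, $D\le ZR'/R$. This is the required bound.

We define the \textit{arrival vector} of a minimizer for $M_{L,\epsilon}$ to be
\begin{equation}
P:=\epsilon\,\Pi\dot\gamma(0)\in L .
\end{equation}
The vanishing of the energy gives $|P|\le\rho(x)$.

\begin{proposition}\label{prop:limit}
Let $\epsilon_j\to0$, $x_j\to x$ and $L_j\to L$. Let $\gamma_j$ be minimizers for $M_{L_j,\epsilon_j}$ ending at $x_j$, and suppose that their arrival vectors converge to $P$. Then
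\begin{equation}\label{eq:P}
\tfrac12|P|^2=V(x)-m,\qquad m:=\min_{x+L}V .
\end{equation}
If $\dim L=1$ and $P\ne0$, then $V(x-sP)=m$ for some $s>0$.
\end{proposition}

To prove this, rescale the time by setting $\xi_j(t)=\gamma_j(\epsilon_jt)$. Then
\[
\ddot\xi_j=(\Pi_j+\epsilon_j^2\Pi_j^\perp)\nabla V(\xi_j),\qquad
|\Pi_j\dot\xi_j|^2+\epsilon_j^{-2}|\Pi_j^\perp\dot\xi_j|^2=2V(\xi_j).
\]
The $\xi_j$ are uniformly bounded, and hence so are their first two derivatives. A subsequence converges in $C^1_{\rm loc}$ to a bounded curve $\xi:(-\infty,0]\to x+L$ with
\begin{equation}\label{eq:limode}
\ddot\xi=\Pi\nabla V(\xi),\qquad\xi(0)=x,\qquad\dot\xi(0)=P .
\end{equation}

Up to the factor $\epsilon_j$, the action of $\gamma_j$ is
\[
\int_{-\infty}^0\Big(\tfrac12|\Pi_j\dot\xi_j|^2+\tfrac12\epsilon_j^{-2}|\Pi_j^\perp\dot\xi_j|^2+V(\xi_j)\Big)\,dt .
\]
Given $\chi\in H^1_0((-T,0),L)$, compare $\xi_j$ with $\xi_j+\Pi_j\chi$. The middle term is the same for both curves and cancels. Letting $j\to\infty$, we find that $\xi$ minimizes
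\begin{equation}\label{eq:JT}
\int_{-T}^0\Big(\tfrac12|\dot\xi|^2+V(\xi)-m\Big)\,dt
\end{equation}
among curves in $x+L$ with the same ends.

For $T\ge2$, one competitor travels from $\xi(-T)$ to a minimum point of $V$ on $x+L$ in unit time, rests there, and travels to $x$ during the last unit of time. As $\xi$ is bounded, it follows that (\ref{eq:JT}) is bounded independently of $T$. The nonnegative functions $|\dot\xi|^2$ and $V(\xi)-m$ are thus integrable on $(-\infty,0]$. The conserved quantity $\frac12|\dot\xi|^2-(V(\xi)-m)$ must then vanish, which is (\ref{eq:P}).

In particular $\dot\xi$ can vanish only at a minimum point of $V$ on $x+L$, and such a point is an equilibrium of (\ref{eq:limode}). If $P\ne0$, uniqueness for this equation shows that $\dot\xi$ never vanishes. If also $\dim L=1$, the bounded curve $\xi$ is monotone and converges, as $t\to-\infty$, to a point $x-sP$ with $s>0$. Integrability forces $V=m$ at that point, and the proposition is proved.

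\subsection{Two Topological Obstructions}

Call a pair $(x,L)$ \textit{admissible} if $V(x)>\min_{x+L}V$.

\begin{proposition}\label{prop:top}
Let $\mathcal K$ be a family of admissible pairs of either of the following kinds.
\begin{enumerate}
\item[(A)] The point $x$ is fixed, and $L$ ranges over all linear hyperplanes.
\item[(B)] The pairs are $(x_\tau,\R e_\tau)$, $\tau_0\le\tau\le\tau_1$, with $x_\tau$ and $e_\tau\ne0$ continuous in $\tau$. The minimum of $s\mapsto V(x_\tau+se_\tau)$ is attained only at negative $s$ when $\tau=\tau_0$, and only at positive $s$ when $\tau=\tau_1$.
\end{enumerate}
Then, for every sufficiently small $\epsilon$, there is a pair $(x,L)\in\mathcal K$ such that $x$ is singular for $M_{L,\epsilon}$.
\end{proposition}

Suppose that this fails along a sequence $\epsilon_j\to0$. The arrival vectors $P_j(x,L)$ are then well defined on the compact set $\mathcal K$, and they are continuous there by Sect.~\ref{subsec:var}. For large $j$ they vanish nowhere on $\mathcal K$. Otherwise a subsequence of zeros would converge to an admissible pair, contradicting (\ref{eq:P}).

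In case (A) fix a large $j$ and define a continuous map of the unit sphere to itself by
\[
F(\nu):=\frac{P_j(x,\nu^\perp)}{|P_j(x,\nu^\perp)|}.
\]
Since $F(\nu)\perp\nu$, the maps $\nu\cos\theta+F(\nu)\sin\theta$ form a homotopy from the identity to $F$, and $F$ has degree one. But $F(-\nu)=F(\nu)$, and an even map has even degree: after an even smooth approximation, the preimages of a regular value occur in antipodal pairs. This is a contradiction.

In case (B) the last assertion of Proposition~\ref{prop:limit} shows that, for large $j$, the continuous function $\tau\mapsto P_j(x_\tau,\R e_\tau)\cdot e_\tau$ is positive at $\tau_0$ and negative at $\tau_1$. It has no zero, which is again a contradiction.

\subsection{Necessity of Convex Sublevel Sets}

We can now complete the proof of Theorem~\ref{thm:main}. Suppose that $K_a$ is not convex for some $a<c$. The same is true at all slightly higher levels, so by Sard's theorem we may take $a$ to be a regular value. Let $C$ be the convex hull of the compact set $K=K_a$. There are two possibilities.

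\textit{First case: $\partial C\subset K$.} The connected set $C$ contains points with $V\le a$ and points with $V>a$. It therefore contains a point $x$ with $a<V(x)<c$. Since $n\ge2$, every hyperplane through $x$ meets $\partial C$, where $V\le a$. By Proposition~\ref{prop:top}(A), $x$ is singular for some mass matrix.

\textit{Second case: some point of $\partial C$ is not in $K$.} Let $H$ be a supporting hyperplane of $C$ at this point, with unit normal $\nu$ pointing towards $C$. Since $C\cap H$ is the convex hull of $K\cap H$, the set $K\cap H$ is not convex. We can thus find a point $x\in H$ with $a<V(x)<c$, a unit vector $e\perp\nu$ and numbers $s_\pm>0$ such that
\[
x_\pm:=x\pm s_\pm e\in K\cap H .
\]
The points $x_\pm$ lie on the regular level set $V=a$, and $H$ supports $K$ at each of them. Hence $\nabla V(x_\pm)$ are negative multiples of $\nu$.

Now tilt the line through $x$ by setting $e_\tau=e+\tau\nu$. For small $\tau>0$ we have
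\[
V(x+s_+e_\tau)=V(x_++\tau s_+\nu)<a ,
\]
whereas the points $x+se_\tau$ with $s\le0$ lie outside $K$. The minimum of $V$ on this line is therefore attained only at positive $s$. In the same way, for small $\tau<0$ it is attained only at negative $s$. For all small $|\tau|$, including $\tau=0$, the minimum is at most $a<V(x)$. Proposition~\ref{prop:top}(B), with $x_\tau\equiv x$, shows that $x$ is singular for some mass matrix.

In both cases $x\in U_c$, so (iii) implies (i).

Finally, suppose that the origin is the only critical point of $V$. Every component of $\{V<V(x)\}$ contains a local minimum of $V$, so this set is connected. If $x$ lies in its convex hull, the set cannot lie strictly on one side of a hyperplane through $x$. It therefore meets every such hyperplane, and Proposition~\ref{prop:top}(A) applies. Theorem~\ref{thm:main} is proved.

\subsection{Necessary Conditions for Equal Masses}

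We return to $M=\id$ and prove part (c) of Theorem~\ref{thm:hardy}. Let $e$ be a unit vector with the properties listed there, so that $\Omega e=\omega e$ for some $\omega>0$. The ray through $e$ carries an orbit $x(t)=r(t)e$ of $W$, with $\dot r^2=\omega^2r^2+2A(e)r^d$. This orbit reaches infinity at a finite time $t_*$. In terms of $\tau=t_*-t$,
\[
\tau^2r^{d-2}\longrightarrow\frac{2}{(d-2)^2A(e)}\qquad(\tau\to0).
\]
If (\ref{eq:HA}) fails at $e$, there is consequently a unit vector $\xi$ for which $\tau^2\,\xi\cdot D^2V(x(t))\,\xi\to-\kappa$ with $\kappa>1/4$.

Suppose that $S$ is smooth. By Sect.~\ref{subsec:phase} the orbit is a gradient line of $S$. By (\ref{eq:ric}), $b=\xi\cdot B\xi$ satisfies $\dot b+b^2\le\xi\cdot D^2V\,\xi$ for all $t<t_*$. For $g=\tau b$, regarded as a function of $\theta=-\log\tau$, this becomes
\[
\frac{dg}{d\theta}\le-\Big(g+\frac12\Big)^2-\Big(\kappa-\frac14\Big)+o(1)\qquad(\theta\to\infty).
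\]
Such an inequality drives $g$ to $-\infty$ at a finite value of $\theta$, which is impossible. Theorem~\ref{thm:hardy} is proved.

Inequalities (\ref{eq:Halpha}) and (\ref{eq:HA}) involve the rate of growth of the potential. If only the shape of its level sets is prescribed, quasiconvexity is again necessary, even for equal masses.

\begin{proposition}\label{prop:relabel}
Let $M=\id$ and let $V$ be a confining well whose only critical point is the origin. Then $V$ is quasiconvex if and only if $f\circ V$ has a smooth fundamental solution for every diffeomorphism $f$ of $[0,\infty)$.
\end{proposition}

One direction follows from Sect.~\ref{subsec:qc}. For the other, fix $a>0$ and put $\Delta(x)=\mathrm{dist}(x,K_a)$. Choose diffeomorphisms $f_j$ such that $f_j(a)\to0$ and $f_j(b)\to\frac12$ for every $b>a$. Let $S_j$ be the corresponding fundamental solutions. The weights $\sqrt{2f_j\circ V}$ are locally uniformly bounded. They tend to $0$ uniformly on $K_a$ and to $1$ locally uniformly outside it.

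It follows that $S_j\to\Delta$ locally uniformly. For the upper bound, travel inside $K_a$ to a point nearest to $x$ and then along a segment. This is possible with bounded length because $K_a$ is a compact, connected manifold with boundary. For the lower bound, note that every path from the origin to $x$ crosses the compact shell $\eta\le\Delta\le\Delta(x)$, for any small $\eta>0$.

Given $x\notin K_a$ and $0<r<\Delta(x)$, follow the gradient line of $S_j$ forwards from $x$ until it leaves the ball of radius $r$ about $x$. On the way $S_j$ increases by at least $(1-o(1))r$. In the limit we obtain a point $x'$ with $|x'-x|=r$ and $\Delta(x')\ge\Delta(x)+r$. Equality in the triangle inequality shows that the only point of $K_a$ nearest to $x$ is $x-\Delta(x)(x'-x)/r$. By the Bunt-Motzkin theorem \cite{Schneider}, a closed subset of $\R^n$ in which every point of $\R^n$ has a unique nearest point is convex. Hence $K_a$ is convex, as claimed.

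\section{The Transport Equations and the Exact Ground State}
\label{sec:transport}

\subsection{Global Quantum Corrections}

Let $M=\id$ and suppose that $S=S_{(0)}$ is smooth on $\R^n$. Each of the transport equations of Ref.~\cite{MMM}, for ground and excited states alike, has the form
\begin{equation}
\nabla S\cdot\nabla u-\lambda u=g ,
\end{equation}
where $\lambda$ is a constant and $g$ is built from the energy coefficients and the previously computed functions. For the ground state, and for every excited level that is simple in the harmonic approximation, the energy coefficients can be chosen so that the whole hierarchy has smooth solutions near the origin. This is true for any well (Chapter~3 of Ref.~\cite{DS}).

Let $\gamma_x$ denote the minimizer ending at $x$. By (\ref{eq:dS}) it lies in a prescribed neighborhood of the origin for all $t\le-T$, with $T$ locally uniform in $x$. The expression
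\begin{equation}
u(x)=e^{\lambda T}u(\gamma_x(-T))+\int_{-T}^0e^{-\lambda t}g(\gamma_x(t))\,dt
\end{equation}
is independent of large $T$, and extends the local solutions one after another to smooth solutions on $\R^n$. The complete expansions of Ref.~\cite{MMM} therefore exist globally for all quasiconvex wells and for the wells of Theorem~\ref{thm:hardy}(a) and (b).

\subsection{Log-Concavity in the Semi-Classical Limit}

Let $V$ be confining and let $\psi_\hbar>0$ be the normalized ground state. We quote two results from Refs.~\cite{HS,Helffer}. The first is Agmon's estimate: for every ball $\mathcal B$ and every $\eta>0$,
\begin{equation}\label{eq:agmon}
\int_{\mathcal B}e^{2S/\hbar}\psi_\hbar^2\,dx\le e^{\eta/\hbar}\qquad\text{for all small }\hbar ,
\end{equation}
and the measures $\psi_\hbar^2\,dx$ concentrate at the origin as $\hbar\to0$.

The second is the validity of the WKB approximation along minimal Agmon geodesics. If $S$ is smooth on $\R^n$, it states that
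\begin{equation}\label{eq:wkb}
\psi_\hbar=\hbar^{-n/4}a(x,\hbar)\,e^{-S/\hbar},\qquad a\sim a_0+\hbar a_1+\dots,\qquad a_0>0,
\end{equation}
uniformly with all derivatives on compact sets. (It is formulated in those references for the Dirichlet problem on a bounded domain. On a given compact set the two ground states differ by $O(e^{-C/\hbar})$, where $C$ can be made arbitrarily large by enlarging the domain.) Thus, for the confining wells just listed, the series (\ref{eq:ansatz}) is asymptotic to the exact ground state.

Brascamp and Lieb proved that $\psi_\hbar$ is log-concave when $V$ is convex \cite{BL}. In the semi-classical limit the exact condition is the following.

\begin{proposition}\label{prop:logc}
Let $n\ge2$ and let $V$ be a confining well whose only critical point is the origin. Then $V$ is quasiconvex if and only if, for every mass matrix and every ball, $\psi_\hbar$ is log-concave on that ball for all sufficiently small $\hbar$.
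\end{proposition}

Normalize the mass matrix to $\id$ and put $u_\hbar=-\hbar\log\psi_\hbar$. If $V$ is quasiconvex, then (\ref{eq:wkb}) gives $D^2u_\hbar=D^2S+O(\hbar)$ on each ball. By (\ref{eq:strict}) this is positive for small $\hbar$.

Conversely, suppose that $u_\hbar$ is eventually convex on each ball. Since the ground state energy is nonnegative, Schr\"odinger's equation gives $|\nabla u_\hbar|^2\le2V+\hbar\nabla^2u_\hbar$. For any test function $\chi$ we obtain
\[
\|\chi\nabla u_\hbar\|_2^2\le2\int\chi^2V\,dx+2\hbar\,\|\chi\nabla u_\hbar\|_2\,\|\nabla\chi\|_2 .
\]
The gradients are thus bounded in $L^2_{\rm loc}$, and by convexity they are locally uniformly bounded. Along a subsequence $u_\hbar-u_\hbar(0)$ converges locally uniformly to a convex function $u$. The last inequality shows that $|\nabla u|\le\rho$ almost everywhere, so that $u\le S$.

In view of the uniform Lipschitz bound, (\ref{eq:agmon}) gives $\liminf u_\hbar\ge S$ pointwise, and concentration at the origin gives $\limsup u_\hbar(0)\le0$. Hence $u\ge S$. Thus $S$ is convex and, by Proposition~\ref{prop:reg}, smooth. This holds for every mass matrix, so $V$ is quasiconvex by Theorem~\ref{thm:main}.

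\section{Computable Examples}
\label{sec:examples}

\subsection{Quartic Oscillators with Cubic Symmetry}

Let $n\ge2$, $M=\id$, $\omega>0$ and
\begin{equation}\label{eq:cubic}
V=\tfrac12\omega^2|x|^2+A,\qquad A=\lambda|x|^4+\mu\sum_{i=1}^nx_i^4 .
\end{equation}
This is a well precisely when $A\ge0$, that is, when $\lambda+\mu\ge0$ and $\lambda+\mu/n\ge0$.

\begin{proposition}\label{prop:cubic}
The well (\ref{eq:cubic}) has a globally smooth fundamental solution if and only if
\begin{equation}\label{eq:range}
9(n-1)\lambda+\mu\ge0\qquad\text{and}\qquad18\lambda+25\mu\ge0 .
\end{equation}
\end{proposition}

Inequality (\ref{eq:HA}) here asks that, for $|x|=1$ and all $\xi$, the quantity
\begin{equation}\label{eq:Q}
\begin{split}
Q(x,\xi)&:=\xi\cdot D^2A(x)\,\xi+\tfrac12A(x)|\xi|^2\\
&=\Big(\frac{9\lambda}{2}+\frac\mu2\sum_ix_i^4\Big)|\xi|^2+8\lambda(x\cdot\xi)^2+12\mu\sum_ix_i^2\xi_i^2
\end{split}
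\end{equation}
be nonnegative.

To prove necessity we evaluate $Q$ at two points at which $\nabla A$ is parallel to $x$:
\begin{align*}
x&=\frac{(1,\dots,1,0)}{\sqrt{n-1}},&\xi&=(0,\dots,0,1):&Q&=\frac{9(n-1)\lambda+\mu}{2(n-1)},\\
x&=\frac{(1,1,0,\dots,0)}{\sqrt2},&\xi&=\frac{(1,-1,0,\dots,0)}{\sqrt2}:&Q&=\frac{18\lambda+25\mu}{4}.
\end{align*}
If the first value is negative, then $\lambda+\mu\ge0$ forces $\mu>0$, and so $A(x)=\lambda+\mu/(n-1)>0$. If the second is negative, then $\lambda+\mu/n\ge0$ forces $\mu<0$, and so $A(x)=\lambda+\mu/2>0$. In either case Theorem~\ref{thm:hardy}(c) excludes smoothness.

For sufficiency we use Theorem~\ref{thm:hardy}(b). Since $Q$ is linear in $(\lambda,\mu)$, it is enough to show that $Q\ge0$ at the two generators $(-1,\,9(n-1))$ and $(25,-18)$ of the cone (\ref{eq:range}).

For each $i$ we have $(n-1)\sum_jx_j^4\ge(1-x_i^2)^2\ge1-2x_i^2$. At the first generator the coefficient of $|\xi|^2$ in (\ref{eq:Q}) is therefore at least $-9x_i^2$, for every $i$. Together with $(x\cdot\xi)^2\le n\sum_ix_i^2\xi_i^2$, this gives
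\[
Q\ge\big(108(n-1)-9-8n\big)\sum_ix_i^2\xi_i^2\ge0 .
\]

At the second generator
\[
Q=\Big(\frac{225}{2}-9\sum_ix_i^4\Big)|\xi|^2+200(x\cdot\xi)^2-216\sum_ix_i^2\xi_i^2 .
\]
When $n=2$, a rotation through $\pi/4$ replaces $(\lambda,\mu)$ by $(\lambda+\frac32\mu,-\mu)$. It takes $(25,-18)$ to $2(-1,9)$, which has just been treated.

For general $n$, split the indices into a group $I_1$ on which $x_i\xi_i\ge0$ and a group $I_2$ on which $x_i\xi_i<0$. For $k=1,2$ put
\[
X_k=\Big(\sum_{i\in I_k}x_i^2\Big)^{1/2},\qquad\Xi_k=\frac1{X_k}\sum_{i\in I_k}x_i\xi_i ,
\]
with $\Xi_k=0$ if $X_k=0$. Then $|X|=1$, $|\Xi|\le|\xi|$ and $X\cdot\Xi=x\cdot\xi$, while
\[
\sum_ix_i^4\le\sum_kX_k^4,\qquad\sum_ix_i^2\xi_i^2\le\sum_kX_k^2\Xi_k^2 .
\]
Hence $Q(x,\xi)$ is at least the two-dimensional expression $Q(X,\Xi)\ge0$. This proves Proposition~\ref{prop:cubic}.

At $(\lambda,\mu)=(25,-18)$ the form $A$ is strictly positive. Nearby couplings that violate (\ref{eq:range}) thus satisfy (\ref{eq:HA}) with any prescribed constant larger than $\frac12$, and so this constant is optimal.

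The two test vectors $\xi$ used above are tangent to the level sets of $V$ along the corresponding rays. Far out on these rays they show that convexity, and even quasiconvexity, requires $\lambda\ge0$ and $2\lambda+3\mu\ge0$. The range (\ref{eq:range}) is strictly larger on both sides. For $n=2$ and $A=x_1^4+x_2^4+kx_1^2x_2^2$ we have $\lambda=k/2$ and $\mu=1-k/2$, and (\ref{eq:range}) becomes
\begin{equation}
-\frac14\le k\le\frac{50}{7}.
\end{equation}
For $k$ in this interval but outside $[0,6]$, the fundamental solution is smooth for equal masses and singular for some other mass matrix.

\subsection{Networks of Oscillators with Unequal Masses}

For oscillators joined by springs, diagonal mass matrices already detect a failure of convexity. Let $V_1,\dots,V_n$, $n\ge2$, be confining wells on $\R$, and set
\begin{equation}
V=\sum_iV_i(x_i)+\frac12\sum_{i<j}J_{ij}(x_i-x_j)^2 .
\end{equation}

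\begin{proposition}
The fundamental solution is globally smooth for all diagonal mass matrices and all $J_{ij}\ge0$ if and only if every $V_i$ is convex.
\end{proposition}

Sufficiency is contained in Theorem~\ref{thm:main}. Suppose that $V_1$ is not convex. Let $J_{12}=J>0$ be the only nonzero coupling, and take it so small that $f(s)=V_1(s)+Js^2/2$ is not convex. Choose a point $s_0$ at which $f$ exceeds its convex envelope $f^{**}$, and let $k_0$ be a subgradient of $f^{**}$ at $s_0$.

On the line through $(s_0,k/J,0,\dots,0)$ parallel to the first axis, $V$ equals $f(x_1)-kx_1$ plus a constant. The minimum of $f(s)-ks$ is at most $f^{**}(s_0)-ks_0$, and so it is never attained at $s_0$. Moreover
\[
f(s)-ks\ge f^{**}(s_0)-ks_0+(k_0-k)(s-s_0).
\]
The minimum is therefore attained only at $s<s_0$ when $k<k_0$, and only at $s>s_0$ when $k>k_0$. Proposition~\ref{prop:top}(B), with $k$ as the parameter, produces a singular point for the masses $(\epsilon^2,1,\dots,1)$ whenever $\epsilon$ is small.

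\section{Concluding Remarks}
\label{sec:concl}

The variational definition of the fundamental solution is that of Ref.~\cite{MMM}. There the convexity of $V$ makes the action functional strictly convex, and smoothness follows from the implicit function theorem in a Banach space. The microlocal approach \cite{HS,Helffer,DS} instead identifies this function with the Agmon distance and obtains its smoothness near the bottom of the well from the stable manifold theorem. We have used both descriptions.

The convexity argument of Sect.~\ref{subsec:qc} is an elementary auxiliary step. It belongs with the criterion of Boulmezaoud, Cieutat and Daniilidis \cite{BCD}, by which a $C^2$ function $u$ that is bounded below is convex whenever $|\nabla u|^2$ is, and with its further development by Boulmezaoud, Daniilidis and L\^e \cite{BDL}. The passage from convexity and semiconcavity to a Lipschitz gradient is familiar in control theory \cite{CS}.

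The substance of Theorem~\ref{thm:main} lies in the converse, in which the convexity of the sublevel sets is deduced from the uniqueness of minimizers alone. Its nearest relative known to us is the Bunt-Motzkin theorem for the Euclidean distance, to which Proposition~\ref{prop:relabel} reduces. In Theorem~\ref{thm:main}, however, the potential is held fixed and only the kinetic energy varies. The limit used there is a classical counterpart of the Born-Oppenheimer approximation.

The Riccati comparison of Sect.~\ref{subsec:hardy} and the threshold $1/4$ come from the classical oscillation theory of Sturm and Kneser \cite{Hartman}. A threshold of the same origin governs the Morse index of collision orbits in the $N$-body problem \cite{BS}. The additional point here is that one choice of $\beta$ controls all the orbits of the unstable manifold, with the very constant that the straight orbits require.

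For an arbitrary single pair $(V,M)$ we have not obtained a pointwise condition that is both necessary and sufficient. Parts (b) and (c) of Theorem~\ref{thm:hardy} give one only in cases, such as (\ref{eq:cubic}), in which the validity of (\ref{eq:HA}) is decided on the straight orbits. We do not claim that the restriction on the frequencies in part (b) is optimal. Our arguments also use finite dimensionality, and they do not address the field theories considered in Ref.~\cite{Program}.

\appendix
\section{The Role of Confinement}

We construct a well that is not quasiconvex although its fundamental solution is smooth for every mass matrix. Let $V_0$ be a quasiconvex well that equals $\frac12$ for $|x|\ge1$. Let $b\ge0$ be a nonzero smooth function with compact support in $(2,3)$, and set $V=V_0+b(x_1)$. The set $\{V\le\frac12\}$ is disconnected, so $V$ is not quasiconvex.

Given $M$, we choose linear coordinates $(s,y)\in\R\times\R^{n-1}$ in which $M=\id$ and $s$ is a positive multiple of $x_1$. There is then an $s_0>0$ such that $V_0=\frac12$ for $s\ge s_0$, while $b$, now regarded as a function of $s$, is supported in $s>s_0$.

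Let $S_0$ be the fundamental solution for $V_0$, which is smooth and convex by Sect.~\ref{subsec:qc}. On $s=s_0$ we have $\partial_sS_0>0$. Otherwise the minimizer, followed backwards, would be a straight line that never leaves $s\ge s_0$. Thus $\phi:=S_0(s_0,\cdot)$ is convex, tends to infinity with $|y|$ and satisfies $|\nabla\phi|<1$.

For $s\ge s_0$ we solve
\begin{equation}\label{eq:strat}
\partial_su=\sqrt{1+2b(s)-|\nabla_yu|^2},\qquad u(s_0,\cdot)=\phi ,
\end{equation}
by the method of characteristics. The momentum $\nabla_yu$ is constant along each characteristic, and the one issuing from $(s_0,\eta)$ is
\[
y=\eta+\nabla G_s(\nabla\phi(\eta)),\qquad G_s(q):=-\int_{s_0}^s\sqrt{1+2b(s')-|q|^2}\,ds' .
\]
The function $G_s$ is convex for $|q|<1$. The Jacobian matrix $\id+D^2G_s\,D^2\phi$ of the map $\eta\mapsto y$ therefore has all its eigenvalues at least one. Also, $\nabla G_s(q)$ is a nonnegative multiple of $q$, and $\eta\cdot\nabla\phi(\eta)\ge\phi(\eta)-\phi(0)\ge0$ for large $|\eta|$. Hence $|y|\ge|\eta|$ for large $|\eta|$. The map $\eta\mapsto y$ is thus a proper local diffeomorphism, and so a diffeomorphism.

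It follows that (\ref{eq:strat}) has a smooth solution on the whole half-space $s\ge s_0$. This solution agrees with $S_0$ until the support of $b$ is reached, and it increases with $s$. Extended by $S_0$ for $s\le s_0$, it is a global, smooth, nonnegative solution of (\ref{eq:HJ}) that vanishes at the origin. By Sect.~\ref{subsec:var} it is the fundamental solution for $V$.

\end{document}
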